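\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{The Exact Range of the Interior-Boundary Condition\\
for Massless Nelson-Type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interior-boundary conditions describe the domain of the Hamiltonian of a
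nonrelativistic particle that is coupled linearly to a Bose field. For a form
factor with $|v(k)|^2\sim|k|^{D-1}$ and a possibly massless dispersion
$\omega(k)\sim|k|^\beta$ in three dimensions, Schmidt proved self-adjointness
on such a domain in a part of the region $0\le D<\beta$. We give a necessary
and sufficient condition for this conclusion. For power laws it holds precisely
when $D<2/3$ and either $D<\beta$, or $D=\beta$ and the coupling is strictly
below the stability threshold of the Pekar functional. The restriction $D<2/3$
disappears if the form factor in the boundary condition is given one explicit
correction. This yields the operator domain in the whole range $D<1$ in which
the integrals defining the Hamiltonian converge absolutely.
\end{abstract}

\section{Introduction}

We consider a nonrelativistic particle that emits and absorbs scalar bosons.
If the form factor $v$ of this interaction is not square integrable, the
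creation operator is not densely defined. Nelson \cite{Ne} obtained a
Hamiltonian for his model by subtracting a divergent constant from operators
with an ultraviolet cutoff, and he asked for a direct description of the limit.

To review the answers, let $|v(k)|^2\sim|k|^{D-1}$ and $\omega(k)\sim|k|^\beta$
for large $k\in\R^3$, with $0<\beta\le2$. Nelson's model has $(\beta,D)=(1,0)$.
Griesemer and W\"unsch \cite{GW} constructed the renormalised operator for
$D<\beta/2$ and studied its form domain. Lampart and Schmidt \cite{LS} found
the operator domain for massive bosons and $D<2\beta^2/(\beta^2+8)$. It is given
by an interior-boundary condition (IBC) in the sense of \cite{TT}, namely
$(1-G)\psi\in D(L)$, where $L$ is the free operator and $G=-L^{-1}a^*(v)$.
Schmidt \cite[Thm.~3.3]{S} included massless bosons and enlarged the range to
\begin{equation}\label{eq:old}
0\le D<\begin{cases}
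\beta^2/2 & 0<\beta<2(\sqrt2-1),\\
2\beta/(\beta+4) & 2(\sqrt2-1)\le\beta<\sqrt5-1,\\
(\beta^2-2\beta+2)/(\beta+1) & \sqrt5-1\le\beta\le2,
\end{cases}
\end{equation}
with the exception of $(\beta,D)=(2,0)$. Lampart \cite{L1,L2,L3} reached more
singular interactions by replacing $L^{-1}$ in $G$ with the resolvent of a
perturbed operator. For massive bosons and $\beta=2$ this covers all $D<2$.
As explained in \cite[Rem.~1.3]{L3}, the obstacle for $\beta<2$ is the control
of the boson number.

In this article we determine exactly when the conclusion of Schmidt's theorem
holds. There are two obstructions. The first involves many bosons: the Pekar
functional must be strictly stable. For power laws this means $D<\beta$, or
$D=\beta$ and a coupling below a critical value. The second involves a single
boson: an explicit function $u$, cubic in $v$, must be square integrable. For
power laws this means $D<2/3$. The second obstruction is a defect of the
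boundary condition alone. We remove it by imposing the IBC with $v+u$ in place
of $v$.

The idea of correcting the boundary condition is Lampart's. Here the correction
reduces to a change of the form factor. Our bounds are made uniform in the
boson number by a weighted Cauchy--Schwarz inequality, as in \cite{MS,LS,S},
but with weights that disregard the two most energetic bosons. On the line
$D=\beta$ the interaction is not small. There we invert its soft part
separately, using the method of Lieb and Thomas \cite{LT}.

\section{The Model}\label{sec:model}

The Hilbert space is
$\hilb=\bigoplus_{n\ge0}L^2(\R^3)\otimes L^2_{\rm sym}(\R^{3n})$. We write its
elements as $\psi(p,K)$, where $p$ is the momentum of the particle and
$K=(k_1,\dots,k_n)$. Let $\Omega=\mathrm d\Gamma(\omega)$, $H_0=p^2+\Omega$ and
$L=H_0+\mu$, with a parameter $\mu\ge1$. Set
\[
(b_k\psi)(p,K)=\sqrt{n+1}\,\psi(p-k,K,k),\qquad
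\Big(\int b_k^*\Phi(k)\ud k\Big)(p,K)
=\frac1{\sqrt n}\sum_{j=1}^n\Phi(k_j)(p+k_j,\hat K_j),
\]
where $\hat K_j$ is $K$ without $k_j$. We read these formulas pointwise almost
everywhere, so they apply to all sequences of symmetric measurable functions.
For a function $F(p,K)$ let $F_k(p,K)=F(p-k,K,k)$ and $F_{kq}=(F_k)_q$. Then
\begin{equation}\label{eq:ccr}
b_kF=F_kb_k,\qquad Fb_k^*=b_k^*F_k,\qquad
b_q\int b_k^*\Phi(k)\ud k=\Phi(q)+\int b_k^*b_q\Phi(k)\ud k .
\end{equation}
For a kernel $f(k)$, which may also depend on $(p,K)$, define
\[
a(f)=\int\overline{f(k)}\,b_k\ud k,\qquad a^*(f)=\int b_k^*f(k)\ud k,\qquad
G_f=-L^{-1}a^*(f).
\]
The IBC domain with form factor $f$ is
\[
\dom(f)=\{\psi\in\hilb\mid(1-G_f)\psi\in D(L)\}
=\{\psi\in\hilb\mid(H_0+a^*(f))\psi\in\hilb\}.
\]
It does not depend on $\mu$. The domain used in \cite{S} is $\dom(v)$.

Let $e(k)=k^2+\omega(k)$ and $e(k,q)=(k+q)^2+\omega(k)+\omega(q)$. The
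Hamiltonian acts as
\begin{equation}\label{eq:H}
H\psi=H_0\psi+a^*(v)\psi
+\int\overline{v(q)}\Big(b_q\psi+\frac{v(q)}{e(q)}\psi\Big)\ud q .
\end{equation}
We call $H$ \emph{self-adjoint on} a subspace if, for all $\psi$ in it, the
integral converges absolutely almost everywhere and $H\psi\in\hilb$, and if the
resulting operator is self-adjoint. Inserting $\psi=(1-G_v)\psi+G_v\psi$ and
using \eqref{eq:ccr} gives
\begin{equation}\label{eq:Hv}
(H+\mu)\psi=(L+a(v))(1-G_v)\psi+T\psi,
\end{equation}
where
\begin{equation}\label{eq:T}
T=-I-\iint b_k^*\frac{v(k)\overline{v(q)}}{L_{kq}}b_q\ud k\ud q,\qquad
I=\int|v(q)|^2\Big(\frac1{L_q}-\frac1{e(q)}\Big)\ud q .
\end{equation}
Thus on $\dom(v)$ the expression \eqref{eq:H} is the operator of \cite{S}.

The corrected form factor is $w=v+u$, where $u(k)=0$ for $|k|\le1$ and
\begin{equation}\label{eq:u}
u(k)=-\frac{v(k)}{e(k)}\int_{|q|>1}\frac{2k\cdot q\,|v(q)|^2}{e(q)\,e(k,q)}\ud q
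\qquad\text{for }|k|>1 .
\end{equation}
With $\chi=(1-G_w)\psi$, formula \eqref{eq:Hv} becomes
\begin{equation}\label{eq:Hw}
(H+\mu)\psi=(L+a(v)+T)\chi+R\psi,\qquad R=TG_w-a^*(u)+a(v)G_u .
\end{equation}
We will see that $a^*(u)$ cancels the most singular part of $TG_w$.

\section{Assumptions and Theorems}

Throughout, $\omega\in L^\infty_{\rm loc}(\R^3)$ is positive almost everywhere,
$v\in L^2_{\rm loc}(\R^3)$, and
$\varrho(\Lambda):=\int_{|k|\le\Lambda}|v|^2/\omega\ud k$ is finite for all
$\Lambda$. We always assume
\begin{itemize}
\item[(A)] $|v(k)|\le C|k|^{-\alpha}$ for $|k|>1$, with some $\alpha>0$.
\end{itemize}
The theorem also requires one of the following two properties. Every power law
has one of them.
\begin{itemize}
\item[(B)] $|v(k)|^2/\omega(k)\le C|k|^{-1}$ for $|k|>1$.
\item[(B$'$)] $\limsup_{\Lambda\to\infty}\Lambda^{-2}\varrho(\Lambda)=\infty$.
\end{itemize}
No mass, symmetry or smoothness is assumed. The first result describes the
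one-boson obstruction. It is proved in Section~\ref{sec:domain}.

\begin{prop}\label{prop}
If $u\notin L^2(\R^3)$, then $H\psi\notin\hilb$ for every nonzero
$\psi\in\dom(v)$.
\end{prop}

For $\eta\in H^1(\R^3)$ with $\norm\eta_2=1$ put
\[
n_\eta(k)=\int \mathrm e^{-ikx}|\eta(x)|^2\ud x,\qquad
\cP_\Lambda(\eta)=\int_{|k|\le\Lambda}\frac{|v(k)|^2}{\omega(k)}|n_\eta(k)|^2\ud k,
\qquad \cP=\cP_\infty .
\]
The Pekar functional is $\norm{\nabla\eta}^2-\cP(\eta)$. Define the relative
bound
\[
\kappa=\inf\Big\{t\ge0\ \Big|\
\sup_\eta\big(\cP(\eta)-t\norm{\nabla\eta}^2\big)<\infty\Big\}\in[0,\infty].
\]
We record two facts about it. By Hardy's inequality,
\begin{equation}\label{eq:hartree}
\int\frac{|n_\eta(k)|^2}{|k|}\ud k
=4\pi\iint\frac{|\eta(x)|^2|\eta(y)|^2}{|x-y|^2}\ud x\ud y
\le g_c^{-2}\norm{\nabla\eta}^2,
\end{equation}
where $g_c^{-2}\le16\pi$ denotes the best constant. Hence $\kappa$ is unchanged
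if we add to $|v|^2/\omega$ a locally integrable function that is $o(|k|^{-1})$
at infinity. Secondly, a function $\eta$ supported in $|x|\le1/\Lambda$ has
$|n_\eta(k)|\ge1/2$ for $|k|\le\Lambda$. So there is such an $\eta$ with
\begin{equation}\label{eq:trial}
\norm{\nabla\eta}^2=C\Lambda^2,\qquad\cP_\Lambda(\eta)\ge\varrho(\Lambda)/4 .
\end{equation}
In particular (B$'$) implies $\kappa=\infty$.

\begin{cond}\label{cond}
The Pekar functional is strictly stable, that is, $\kappa<1$.
\end{cond}

\begin{thm}\label{thm}
Assume {\rm(A)} and one of {\rm(B)}, {\rm(B$'$)}.
\begin{itemize}
\item[\rm(a)] $H$ is self-adjoint on $\dom(w)$ if and only if
Condition~\ref{cond} holds. In this case $H$ is bounded from below.
\item[\rm(b)] $H$ is self-adjoint on $\dom(v)$ if and only if
Condition~\ref{cond} holds and $u\in L^2(\R^3)$. In this case
$\dom(v)=\dom(w)$.
\end{itemize}
\end{thm}

The proof is in Sections~\ref{sec:sa} and~\ref{sec:nec}. We now specialise to
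the class of \cite{S}, allowing any coupling strength and also $D\ge\beta$.

\begin{cor}\label{cor}
Let $c(1+|k|^\alpha)^{-1}\le|v(k)|\le C|k|^{-\alpha}$ and
$|k|^\beta\le\omega(k)\le|k|^\beta+\mathsf m$, where $c>0$, $\mathsf m\ge0$,
$\beta\in(0,2]$ and $D=1-2\alpha\in[0,1)$. If $(\beta,D)=(2,0)$, assume
$\varrho(1)<\infty$.
\begin{itemize}
\item[\rm(i)] If $D<\beta$, then $H$ is self-adjoint and bounded from below on
$\dom(w)$. It is so on $\dom(v)$ if and only if $D<2/3$.
\item[\rm(ii)] If $D=\beta$ and $|k|^\alpha|v(k)|\to g$ as $|k|\to\infty$, then
$H$ is self-adjoint on $\dom(w)$ if and only if $g<g_c$. It is self-adjoint on
$\dom(v)$ if and only if $g<g_c$ and $D<2/3$.
\item[\rm(iii)] If $D>\beta$, then $H$ is self-adjoint on neither domain.
\end{itemize}
\end{cor}

\begin{rem}
The bound $\min(\beta,2/3)$ is strictly larger than the bound in \eqref{eq:old}
for every $\beta<2$. For $\omega(k)=|k|$ the range grows from $D<2/5$ to
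$D<2/3$, and to $D<1$ with the corrected boundary condition. The form
construction of \cite{GW} needs $D<1/2$ in this case. The assumption at
$(\beta,D)=(2,0)$ cannot be dropped, because $I$ is infinite without it.
\end{rem}

\section{Constructing the Hamiltonian}

After a unitary change of the phases of the bosons we may assume $v\ge0$. Fix
\[
\delta\in(2/3,1)\ \text{with}\ \delta\ge1-2\alpha,\qquad
\sigma\in(1/2,4/7)\ \text{with}\ \sigma\delta<1/2 .
\]
In Sections~\ref{sec:G}, \ref{sec:T} and~\ref{sec:soft} we assume (B) and that
$v$ vanishes on the unit ball. Constants in $\lesssim$ do not depend on $\mu$,
and $o(1)$ is a number that tends to zero as $\mu\to\infty$. For a function
$F\ge1$ we give $D(F)$ the norm $\norm{F\psi}$. Integral operators are estimated
through the absolute values of their kernels. The estimates therefore also
prove the absolute convergence that justifies \eqref{eq:Hv} and \eqref{eq:Hw}.

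We will often use that
\begin{equation}\label{eq:conv}
\int|q|^{-s}|k+q|^{-t}\ud q=C|k|^{3-s-t}\qquad(0<s,t<3<s+t).
\end{equation}
Since $v(q)^2\lesssim|q|^{\delta-1}$, this gives
\begin{equation}\label{eq:ubound}
|u(k)|\lesssim v(k)|k|^{\delta-2}.
\end{equation}
By \emph{rearrangement} we mean the inequality
$\int f(k)g(p-k)\ud k\le\int fg$ for nonnegative, radial, nonincreasing $f,g$.

\subsection{Mapping Properties of $G_f$}\label{sec:G}

Let $m(k)=\min\{\omega(k),\max(1,|k|)^\delta\}$ and $E=\mu+\sum_jm(k_j)$. Define
$E'$ and $E''$ in the same way, but omit from the sum its largest term and its
two largest terms, respectively. Then $\mu\le E''\le E'\le E\le L$,
$E_k=E+m(k)$, and
\begin{equation}\label{eq:shift}
E'\le E'_k\le\min(E'+m(k),E),\qquad E''\le E''_k\le\min(E''+m(k),E').
\end{equation}
The domain of $H$ will be contained in $D(S)$, where
\[
S=L^{1/4}+\Sigma,\qquad\Sigma=E^{1/2}+(E')^{3/4}+E'' .
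\]
Note that $\mu\le S\le4L$. Finally set $\nu(k)=1+E''/m(k)$. By (A) and (B),
\begin{equation}\label{eq:vnu}
v^2/m\lesssim|k|^{-1},\qquad\nu v^2\lesssim|k|^{\delta-1}+E''|k|^{-1}.
\end{equation}

\begin{lem}\label{lem:tools}
{\rm(a)} We have
\[
\int\norm{\nu(k)^{-1/2}b_k\psi}^2\ud k\le3\norm\psi^2,\qquad
\Big\Vert\int b_k^*\Phi(k)\ud k\Big\Vert^2\le3\int\norm{\nu(k)^{1/2}\Phi(k)}^2\ud k .
\]
In particular, for every function $F\geq0$,
\begin{equation}\label{eq:basic}
\norm{Fa^*(f)\psi}^2\le3\Big\langle\psi,\int\nu|f|^2F_k^2\ud k\ \psi\Big\rangle .
\end{equation}
{\rm(b)} If $0\le s<3<s+2t$, then
$\int|k|^{-s}L_k^{-t}\ud k\lesssim E^{(3-s)/2-t}$.

\noindent{\rm(c)} If $r,s,t\ge0$ and $r+s+t=1$, then the kernel
$|k|^{-r}|y-k-q|^{-2}|q|^{-s}|p-q|^{-t}$ defines a bounded operator on
$L^2(\R^3)$, uniformly in $y,p\in\R^3$.
\end{lem}

\begin{proof}
(a) The first integral is the expectation value of the function
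$\sum_jm(k_j)/(m(k_j)+E''(\hat K_j))$. The two bosons with the largest $m$
contribute at most one each. For all others the denominator equals $E''(K)$, so
together they contribute at most one. The second inequality is the dual of the
first.

(b) Use $L_k\ge(p-k)^2+E$, rearrangement and scaling.

(c) We have $|q|^{-s}|p-q|^{-t}\le|q|^{r-1}+|p-q|^{r-1}$. Convolution with
$|\cdot|^{-2}$ is a multiple of $(-\Delta)^{-r/2}(-\Delta)^{-(1-r)/2}$. The claim
follows from translation invariance and Hardy's inequality, which says that
$|\cdot|^{-r}(-\Delta)^{-r/2}$ is bounded for $0\le r<3/2$.
\end{proof}

The \emph{soft part} of the interaction has the kernel
$v_<(k)=v(k)\one(|k|\le E^\sigma)$. We write $G_<$ for $G_{v_<}$.

\begin{lem}\label{lem:G}
If $|f|\lesssim v$, then $G_f$ is bounded on $\hilb$ and on $D(S)$, uniformly in
$\mu$. If $|f|\lesssim v-v_<+|u|$, both norms are $o(1)$. Moreover,
\begin{equation}\label{eq:Gu}
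\norm{a(v)\psi}\lesssim\norm{(E'')^{1/4}L^{3/4}\psi},\qquad
\norm{(E'')^{1/4}L^{3/4}G_u\psi}\lesssim\norm{S^{1/2}\psi}.
\end{equation}
\end{lem}

\begin{proof}
Let $J=\int\nu|f|^2L_k^{-2}\ud k$. By \eqref{eq:vnu} and
Lemma~\ref{lem:tools}(b), $J\lesssim E^{\delta/2-1}+E''/E\lesssim1$. Under the
stronger hypothesis, $\nu|f|^2\lesssim|k|^{\delta-1}+E^{1-\sigma}+E|k|^{-2}$, so
$J\lesssim E^{\delta/2-1}+E^{1/2-\sigma}+E^{-1/2}\le o(1)$. With
\eqref{eq:basic} this proves the claims on $\hilb$.

By \eqref{eq:shift}, $S_k^2\lesssim S^2+\Delta$, where, with $m=m(k)$,
\[
\Delta=L_k^{1/2}+m+\min(m,E)E^{1/2}+\min(m,E')E' .
\]
Now $\nu m=m+E''\le|p|^\delta+L_k^{\delta/2}+E''$ for $|k|>1$. Also
$\nu\min(m,E)\le2E$ and $\nu\min(m,E')\le2E'$. Therefore
\[
\int\nu v^2\Delta L_k^{-2}\ud k
\lesssim E^{1/2}+\big(|p|^\delta+E^{3/2}+(E')^2\big)E^{\delta/2-1}
\lesssim\mu^{(\delta-1)/2}S^2 .
\]
This proves the claims on $D(S)$.

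The first bound in \eqref{eq:Gu} follows from the adjoint of \eqref{eq:basic},
because
\[
\int\nu v^2(E''_k)^{-1/2}L_k^{-3/2}\ud k
\lesssim(E'')^{-1/2}\big(1+E''E^{-1/2}\big)\lesssim1 .
\]
For the second, \eqref{eq:ubound} and $E''_k\le\min(E,L_k)$ give
\[
\int\nu u^2(E''_k)^{1/2}L_k^{-1/2}\ud k
\lesssim E^{1/2}\int|k|^{3\delta-5}L_k^{-1/2}\ud k
+E''\int_{|k|>1}|k|^{2\delta-5}\ud k\lesssim S .\qedhere
\]
\end{proof}

\subsection{The Operator $T$ and the Corrected Form Factor}\label{sec:T}

For $y\in\R^3$, $c\ge0$ and $\tau\in[0,1]$ we have
\begin{equation}\label{eq:diff}
\Big|\frac1{(p-y)^2+\Omega+\mu+c}-\frac1{y^2+c}\Big|
\lesssim L^{\tau/2}\big(|y|^{-2-\tau}+|p-y|^{-2-\tau}\big).
\end{equation}
For $|y|\le2L^{1/2}$ this holds for each fraction separately. For larger $y$ the
left side is $\lesssim|L-2p\cdot y|\,|y|^{-4}\lesssim L^{1/2}|y|^{-3}$. Using
$\tau=0$ in the first region and $\tau=1$ in the second, we obtain
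\begin{equation}\label{eq:I}
|I|\lesssim L^{\delta/2}.
\end{equation}
The second, off-diagonal term of $T$ is dominated by $\cT_0$, where for
$l\in\R^3$
\[
\cT_l=\iint b_k^*\frac{v(k)v(q)}{|p-l-k-q|^2}b_q\ud k\ud q .
\]

\begin{lem}\label{lem:T}
Let $Y=E^{1-\delta/2}L^{\delta/2}$. Uniformly in $l$,
\begin{align}
|\langle\phi,\cT_0\psi\rangle|&\lesssim\norm{E^{1/2}\phi}\,\norm{E^{1/2}\psi},
\label{eq:Tform}\\
\norm{T\psi}+\norm{\cT_l\psi}&\lesssim\norm{(E''+L^{\delta/2})\psi},
\label{eq:Top}\\
\norm{(T-a(v_<)G_<)\psi}&\le o(1)\norm{Y\psi}.\label{eq:Tsoft}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:Tform} use $v\lesssim m^{1/2}|k|^{-1/2}$,
Lemma~\ref{lem:tools}(c) with $r=s=1/2$, and
$\int m\norm{b_k\psi}^2\ud k\le\norm{E^{1/2}\psi}^2$.

Let $F$ be a positive function. By Lemma~\ref{lem:tools}(a), the norm of
$\cT_lF^{-1}$ is at most three times the supremum over $(p,K)$ of the norm on
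$L^2(\R^3)$ of the kernel
$(\nu^{1/2}v)(k)\,|p-l-k-q|^{-2}(\nu^{1/2}v)(q)F_q^{-1}$. By \eqref{eq:vnu} this
kernel is bounded by a constant times the sum of the four kernels
\begin{equation}\label{eq:four}
|k|^{(i\delta-1)/2}\,|p-l-k-q|^{-2}\,|q|^{(j\delta-1)/2}\,
\frac{(E'')^{1-t}}{F_q},\qquad i,j\in\{0,1\},\quad t=\frac{i+j}2 .
\end{equation}
For $F=E''+L^{\delta/2}$ the last factor is at most $|p-q|^{-t\delta}$. Then
Lemma~\ref{lem:tools}(c) applies, and with \eqref{eq:I} we get \eqref{eq:Top}.

By \eqref{eq:ccr},
\begin{equation}\label{eq:aG}
-a(v_<)G_<=\int\frac{v_<(q)^2}{L_q}\ud q
+\iint b_k^*\frac{v(k)v(q)\one(|k|\le E_q^\sigma,\ |q|\le E_k^\sigma)}{L_{kq}}
b_q\ud k\ud q .
\end{equation}
The first term is $\lesssim E^{\sigma\delta}$ by rearrangement. So this term and
$|I|$ are at most $o(1)Y$. The off-diagonal part of $T-a(v_<)G_<$ is dominated by
$\cT_0$ restricted to $\max(|k|,|q|)>E^\sigma$. Take $F=Y$ in \eqref{eq:four}
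and note that $Y_q\ge E^{1-s\delta/2}|p-q|^{s\delta}$ for all $s\in[0,1]$. If
$t>0$, the choice $s=t$ gives a norm $\lesssim E^{-t(1-\delta/2)}$. If $t=0$ and
$|k|>E^\sigma$, use $|k|^{-1/2}\le E^{-\sigma\delta/2}|k|^{(\delta-1)/2}$ and
$s=1/2$. This gives a norm $\lesssim E^{-(\sigma-1/2)\delta/2}$. The region
$|q|>E^\sigma$ is treated in the same way.
\end{proof}

The next lemma contains the cancellation that determines $u$.

\begin{lem}\label{lem:R}
We have $\norm{TG_<\psi}\lesssim\norm{S\psi}$ and
$\norm{(R-TG_<)\psi}\le o(1)\norm{S\psi}$.
\end{lem}

\begin{proof}
The term $a(v)G_u$ in $R$ is covered by \eqref{eq:Gu}. Let
$\Xi=4(L^{1/2}+E)\le4S^2$ and split
\[
w=v_<+f+h,\qquad f=v\one(E^\sigma<|k|\le\Xi)+u,\qquad h=v\one(|k|>\Xi).
\]
Because $2/3<\delta<1$, we have
\begin{equation}\label{eq:Z}
Z:=E''+\int|k|^{3\delta-5}\min(1,\Xi/|k|)\ud k
\lesssim E''+\Xi^{3\delta-2}\le o(1)S^2 .
\end{equation}

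\emph{Step 1: the kernels $v_<$ and $f$.} If $g$ is one of these, then
$|g|\lesssim v\min(1,\Xi/|k|)$. By \eqref{eq:vnu} and rearrangement,
$\int\nu g^2L_k^{\delta-2}\ud k\lesssim Z$. Hence
$\norm{L^{\delta/2}G_g\psi}\le o(1)\norm{S\psi}$. Since $E''\le S$,
Lemma~\ref{lem:G} and \eqref{eq:Top} now give
$\norm{TG_<\psi}\lesssim\norm{S\psi}$ and $\norm{TG_f\psi}\le o(1)\norm{S\psi}$.

It remains to bound $TG_h-a^*(u)$. By \eqref{eq:ccr},
\[
(TG_h-a^*(u))\psi=a^*(r)\psi+\int b_l^*\Phi(l)\ud l,
\]
where
\[
r(k)=\frac{h(k)I_k}{L_k}+v(k)\int_{|q|>\Xi}\frac{v(q)^2}{L_{kq}L_q}\ud q-u(k),
\qquad
\Phi(l)=\iint b_k^*\frac{v(k)v(q)}{L_{kql}}b_q\frac{h(l)}{L_l}\psi\ud k\ud q .
\]

\emph{Step 2: the term with $\Phi$.} For $|l|>\Xi$ we have $L_l\ge l^2/2$, so
\[
|\Phi(l)|\le2v(l)|l|^{-2}\,\cT_l\big(\one(\Xi<|l|)|\psi|\big).
\]
A configuration in the support of $\Phi(l)$ arises from one with $E<|l|$ by
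exchanging one boson. By \eqref{eq:shift} it has $E''<|l|$, and so
$\nu(l)v(l)^2\lesssim1$ there. Lemma~\ref{lem:tools}(a) and \eqref{eq:Top} give
\[
\Big\Vert\int b_l^*\Phi(l)\ud l\Big\Vert^2
\lesssim\int|l|^{-4}\norm{\one(\Xi<|l|)(E''+L^{\delta/2})\psi}^2\ud l
\lesssim\norm{\Xi^{-1/2}(E''+L^{\delta/2})\psi}^2 .
\]
This is at most $o(1)\norm{S\psi}^2$, since $\delta/2-1/4<1/4$.

\emph{Step 3: the term with $r$.} We claim that
\begin{equation}\label{eq:r}
|r(k)|\lesssim v(k)|k|^{\delta-2}\min(1,\Xi/|k|)^{1/2}.
\end{equation}
This implies $\int\nu r^2\ud k\lesssim Z$, which by \eqref{eq:basic} and
\eqref{eq:Z} finishes the proof.

For $|k|\le\Xi$ we have $h(k)=0$, and the integral in $r$ is
$\lesssim\Xi^{\delta-2}$ by rearrangement. So \eqref{eq:r} follows from
\eqref{eq:ubound}. Let $|k|>\Xi$. Since $-2k\cdot q=e(k)+e(q)-e(k,q)$,
\[
u(k)=\frac{v(k)}{e(k)}\int v(q)^2\Big(\frac1{e(k,q)}-\frac1{e(q)}\Big)\ud q
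+v(k)\int\frac{v(q)^2}{e(k,q)e(q)}\ud q .
\]
Hence $r=v\cdot(r_1+r_2+r_3-r_4)$ with
\begin{align*}
r_1&=I_k\Big(\frac1{L_k}-\frac1{e(k)}\Big),&
r_2&=\frac1{e(k)}\int v(q)^2\Big(\frac1{L_{kq}}-\frac1{e(k,q)}\Big)\ud q,\\
r_3&=\int_{|q|>\Xi}v(q)^2\Big(\frac1{L_{kq}L_q}-\frac1{e(k,q)e(q)}\Big)\ud q,&
r_4&=\int_{|q|\le\Xi}\frac{v(q)^2}{e(k,q)e(q)}\ud q .
\end{align*}
Note that $|k-p|$ is comparable to $|k|$. By \eqref{eq:I} and
$|L_k-e(k)|\le\Xi|k|$, we have $|r_1|\lesssim|k|^{\delta-2}\,\Xi/|k|$. By
\eqref{eq:diff} with $y=k+q$ and a fixed $\tau\in(\delta,1)$, and by
\eqref{eq:conv}, we have $|r_2|\lesssim|k|^{\delta-2}(\Xi/|k|)^\tau$. Finally we
use \eqref{eq:diff} with $\tau=1/2$ for both factors in $r_3$, and
$1\le(\Xi/|q|)^{1/2}$ in $r_4$. This gives
\[
|r_3|+|r_4|\lesssim\Xi^{1/2}\int\Big(\frac{|q|^{\delta-3}}{|k+q|^{5/2}}
+\frac{|q|^{\delta-3}}{|k-p+q|^{5/2}}+\frac{|q|^{\delta-7/2}}{|k+q|^2}\Big)\ud q
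\lesssim\Xi^{1/2}|k|^{\delta-5/2}.
\]
This proves \eqref{eq:r}.
\end{proof}

\subsection{The Domain $\dom(v)$: Proof of Proposition~\ref{prop}}
\label{sec:domain}

For the negative results we need estimates that do not use (B). They are
allowed to depend on the boson number.

\begin{lem}\label{lem:N}
Assume only {\rm(A)}, and let $\mu=1$. Suppose that $v$ vanishes for
$|k|\le\Lambda$, where $\Lambda\ge1$. Let $N$ be the number of bosons with
$|k|>\Lambda$. Then, with constants depending only on {\rm(A)},
\begin{align*}
\norm{a(v)\psi}+\norm{T\psi}&\lesssim\norm{(N+1)L^{3/4}\psi},\\
\norm{(TG_v-a^*(u))\psi}+\norm{R\psi}&\lesssim\norm{(N+1)^{3/2}L^{1/4}\psi}.
\end{align*}
If $|f|\lesssim v\one(|k|>\Lambda')$, then
$\norm{L^{1/4}G_f\psi}\lesssim(\Lambda')^{-(1-\delta)/4}\norm{(N+1)^{1/2}\psi}$.
\end{lem}

\begin{proof}
Replace $E,E',E''$ by $1$ and $\nu$ by $N+1$. Then $S$ is comparable to
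$L^{1/4}$. Lemma~\ref{lem:tools} remains true when the integrals in (a) run over
$|k|>\Lambda$, and $\nu v^2\lesssim(N+1)|k|^{\delta-1}$. So the proofs of
\eqref{eq:Gu}, \eqref{eq:Top} and Lemma~\ref{lem:R} apply on each eigenspace of
$N$, with a factor $(N+1)^{1/2}$ for every $b$ or $b^*$. There are at most three
of these in each term. The bound on $D(S)$ from Lemma~\ref{lem:G} is not needed
in Step~1, since now $E''\le L^{\delta/2}$. That step applies equally when $u$ is
omitted from $f$. The last claim follows from \eqref{eq:basic} and
\[
\int_{|k|>\Lambda'}|k|^{\delta-1}L_k^{-3/2}\ud k
\le(\Lambda')^{(\delta-1)/2}\int|k|^{(\delta-1)/2}L_k^{-3/2}\ud k
\lesssim(\Lambda')^{(\delta-1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\psi\in\dom(v)$ with $H\psi\in\hilb$. We argue sector by sector. The part
of $v$ in the unit ball contributes only operators that are bounded on each
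sector, and it does not enter $u$. So we may discard it. Each component of
$\xi=(1-G_v)\psi$ lies in $D(L)$. By Lemma~\ref{lem:N}, each component of $\psi$
then lies in $D(L^{1/4})$. By \eqref{eq:Hv},
\[
a^*(u)\psi=(H+1)\psi-(L+a(v)+T)\xi-(TG_v-a^*(u))\psi .
\]
Lemma~\ref{lem:N} shows that $a^*(u)\psi^{(n)}$ is square integrable for every
$n$. Let $\Pi_s$ be the projection onto configurations with all $|k_j|\le s$,
and let $u_s=u\one(|k|\le s)\in L^2$. The commutation relations give
\[
\norm{a^*(u)\psi^{(n)}}\ge\norm{\Pi_sa^*(u)\psi^{(n)}}
=\norm{a^*(u_s)\Pi_s\psi^{(n)}}\ge\norm{u_s}_2\norm{\Pi_s\psi^{(n)}}.
\]
Letting $s\to\infty$ we find $\psi^{(n)}=0$.
\end{proof}

\subsection{The Soft Part of the Interaction}\label{sec:soft}

In this section we assume Condition~\ref{cond}. Let
$v_\Lambda=v\one(|k|\le\Lambda)$ and $B_\Lambda=a(v_\Lambda)+a^*(v_\Lambda)$. The
proof of the next lemma adapts the argument of \cite{LT}.

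\begin{lem}\label{lem:LT}
For $\theta>\sqrt\kappa$ there is $C$ such that
$B_\Lambda\le\theta H_0+C\Lambda^{7/4}$ for all $\Lambda\ge1$.
\end{lem}

\begin{proof}
Fix $\theta_0\in(\sqrt\kappa,\theta)$ and let $\tilde\omega=\min(\omega,|k|)$.
Then $0\le v^2/\tilde\omega-v^2/\omega\lesssim|k|^{\delta-2}$, so replacing
$\omega$ by $\tilde\omega$ does not change $\kappa$. We use the position
representation for the particle. Let $c(\cdot)$ be the usual annihilation
operator on Fock space. Then
$B_\Lambda=c(\tilde\omega^{1/2}f_x)+c^*(\tilde\omega^{1/2}f_x)$ with
$f_x=\mathrm e^{-ikx}v_\Lambda\tilde\omega^{-1/2}$. By (A) and (B),
$\norm{f_x-f_y}_2\lesssim\Lambda^2|x-y|$.

By the IMS localisation formula we may restrict $x$ to a ball of radius
$\Lambda^{-7/8}$, at the cost of $C\Lambda^{7/4}$. Choose a $\Lambda^{-9/8}$-net
of at most $C\Lambda^{3/4}$ points in this ball. Let $P$ be the projection onto
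the span of the corresponding $f_y$. Then
$\norm{(1-P)f_x}_2\lesssim\Lambda^{7/8}$ on the ball. The contribution of
$(1-P)f_x$ to $B_\Lambda$ is thus at most
$(\theta-\theta_0)\Omega+C\Lambda^{7/4}$.

Let $(g_i)$ be an orthonormal basis of the range of $P$ and
$c_i=c(\tilde\omega^{1/2}g_i)$. We have $\sum_ic_i^*c_i\le\Omega$ and
$[c_i,c_i^*]\le\Lambda$, so $\sum_ic_ic_i^*\le\Omega+C\Lambda^{7/4}$. It remains
to bound
\[
\theta_0p^2+\theta_0\sum_ic_ic_i^*
-\sum_i\big(\langle f_x,g_i\rangle c_i+\langle g_i,f_x\rangle c_i^*\big)
\]
from below by a constant. This operator involves finitely many modes and is
anti-normally ordered. Insert the resolution of the identity by coherent states
of these modes. It then suffices to have a uniform lower bound when the $c_i$
are replaced by numbers $\zeta_i\in\mathbb C$. Take the expectation value in a
normalised $\eta$ and minimise over $\zeta$. The result is at least
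\[
\theta_0\norm{\nabla\eta}^2
-\theta_0^{-1}\int\frac{v^2}{\tilde\omega}|n_\eta|^2\ud k .
\]
This is bounded from below because $\theta_0^2>\kappa$.
\end{proof}

\begin{lem}\label{lem:soft}
For large $\mu$, the operator $1-G_<$ has an inverse $U$ that is bounded on
$\hilb$, $D(E)$ and $D(S)$, uniformly in $\mu$. The operator
\[
M=L+a(v_<)+a(v_<)G_<U
\]
is a bijection from $D(L)$ to $\hilb$, and
$\norm{YU\chi}\lesssim\norm{L\chi}\lesssim\norm{M\chi}$.
\end{lem}

\begin{proof}
Call a positive function $\Theta$ \emph{slow} if $\Theta_k/\Theta\to1$ as
$\mu\to\infty$, uniformly on the set $|k|\le E^\sigma$. On this set
$m(k)\le E^{\sigma\delta}\le o(1)E^{1/2}$. So $E$, $\Sigma$ and products of their
powers are slow. Define
\[
X=L^{-1/2}a^*(v_<)L^{-1/2},\qquad Q=L^{-1/2}a^*(v_<)E^{-1/2}.
\]
Both have nonnegative kernels. By \eqref{eq:aG} and \eqref{eq:Tform},
$\norm Q\lesssim1$.

To bound $X+X^*$ it suffices to consider $0\le\psi\in D(L^{1/2})$. For $s\in\R$
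let $\psi_s=\one(s\le\log E<s+1)\psi$ and $\Lambda(s)=\mathrm e^{\sigma(s+1)}$.
On the support of $v_<$, the set of $s$ for which both $\log E$ and $\log E_k$
lie in $[s,s+1)$ has measure at least $1-o(1)$. Positivity and
Lemma~\ref{lem:LT} give, for $\sqrt\kappa<\theta<1$,
\begin{align*}
(1-o(1))\langle\psi,(a(v_<)+a^*(v_<))\psi\rangle
&\le\int\langle\psi_s,B_{\Lambda(s)}\psi_s\rangle\ud s\\
&\le\langle\psi,(\theta H_0+CE^{7\sigma/4})\psi\rangle
\le(\theta+o(1))\langle\psi,L\psi\rangle .
\end{align*}
Conjugation with a slow function multiplies the kernels by $1+o(1)$. Fix
$\theta_1\in(\theta,1)$. For each slow $\Theta$ and large $\mu$ we conclude that
\begin{equation}\label{eq:X}
\norm{\Theta X\Theta^{-1}}\le\norm{\Theta(X+X^*)\Theta^{-1}}\le\theta_1,\qquad
\norm{\Theta Q\Theta^{-1}}+\norm{\Theta Q^*\Theta^{-1}}\lesssim1 .
\end{equation}

We have $G_<^n=(-1)^nL^{-1/2}X^{n-1}QE^{1/2}$ and $E\le L$. Applying
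\eqref{eq:X} to $\Theta E^{-1/2}$ gives
$\norm{\Theta G_<^n\Theta^{-1}}\lesssim\theta_1^n$. Hence $U=\sum_nG_<^n$ is
uniformly bounded on $\hilb$, $D(E)$ and $D(\Sigma)$. The same follows on
$D(S)$, since $U=1+G_<U$ and $\norm{L^{1/2}G_<\phi}\lesssim\norm{E^{1/2}\phi}$.
On the support of $v_<$ we have $\nu v^2\lesssim E/|k|$ and $E_k\le2E$, so
\[
\int\nu v_<^2Y_k^2L_k^{-2}\ud k
\lesssim E^{3-\delta}\int|k|^{-1}L_k^{\delta-2}\ud k\lesssim E^2 .
\]
Thus $\norm{YU\chi}\lesssim\norm{L\chi}+\norm{EU\chi}\lesssim\norm{L\chi}$.

Next, $a(v_<)G_<=-E^{1/2}Q^*QE^{1/2}$ is uniformly bounded from $D(E)$ to
$\hilb$ by \eqref{eq:X}. So $M$ maps $D(L)$ to $\hilb$. For $\chi\in D(L)$ we
have $U\chi\in D(L^{1/2})$ and
\[
M\chi=L^{1/2}(1+X+X^*)L^{1/2}U\chi ,
\]
so $M$ is injective. Given $g\in\hilb$, let
$\phi=L^{-1/2}(1+X+X^*)^{-1}L^{-1/2}g$. By \eqref{eq:X} with $\Theta=E^{1/2}$ we
have $\norm{E\phi}\lesssim\norm g$. The vector $\chi=(1-G_<)\phi\in D(L^{1/2})$
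solves
\[
(L+a(v_<))\chi=g':=g-a(v_<)G_<\phi,\qquad\norm{g'}\lesssim\norm g .
\]
The operator $L+a(v_<)=L^{1/2}(1+X^*)L^{1/2}$ is injective on $D(L^{1/2})$, and
it equals $(1-G_<^*)L$ on $D(L)$. Therefore $\chi=L^{-1}U^*g'$. This shows that
$\chi\in D(L)$, $M\chi=g$ and $\norm{L\chi}\lesssim\norm g$.
\end{proof}

\subsection{Self-Adjointness: Sufficiency in Theorem~\ref{thm}}\label{sec:sa}

Let $\kappa<1$. Then (B$'$) fails, so (B) holds. Assume at first that $v$
vanishes on the unit ball, and let $\mu$ be large.

By Lemmas~\ref{lem:G} and~\ref{lem:soft}, $1-G_w$ has an inverse $U_w$ on
$D(S)$, and $U_w-U$ has norm $o(1)$ there. Since $G_w$ raises the boson number,
$1-G_w$ is injective on all sequences of functions. Hence
$\dom(w)=U_wD(L)\subset D(S)$.

Let $\chi\in D(L)$, and write $\approx$ for equality up to a vector of norm
$o(1)\norm{L\chi}$. We use \eqref{eq:Hw}, then Lemmas~\ref{lem:G}
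and~\ref{lem:R}, and finally \eqref{eq:Tsoft} with Lemma~\ref{lem:soft}:
\begin{align*}
(H+\mu)U_w\chi&=(L+a(v)+T)\chi+RU_w\chi\\
&\approx(L+a(v_<))\chi+T(1+G_<U)\chi=(L+a(v_<))\chi+TU\chi\approx M\chi .
\end{align*}
By Lemma~\ref{lem:soft} and a Neumann series, $H+\mu$ is a bijection from
$\dom(w)$ to $\hilb$ for all large $\mu$, and
$\norm{S\psi}\lesssim\norm{(H+\mu)\psi}$.

To prove symmetry, let $\psi=U_w\chi$ and $\xi=(1-G_v)\psi=\chi+G_u\psi$. By
Lemma~\ref{lem:G}, $\xi\in D(L^{3/4})$, while $\psi$ and $G_v|\psi|$ lie in
$D(L^{1/4})$. We may therefore pair \eqref{eq:Hv} with $\psi$ term by term and
use Fubini's theorem. This gives
\[
\langle\psi,(H+\mu)\psi\rangle=\norm{L^{1/2}\xi}^2+\langle\psi,T\psi\rangle .
\]
The last integral converges absolutely by \eqref{eq:I} and \eqref{eq:Tform}. It
is real because the kernel of $T$ is real and symmetric. So $H$ is symmetric. A
symmetric bijection onto $\hilb$ is densely defined and self-adjoint. Since
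$-\mu$ is in the resolvent set for all large $\mu$, the operator $H$ is bounded
from below.

Now let $g$ be a function of $k$ with $g\in L^2$ and $m^{-1/2}g\in L^2$. Then
$\int\nu|g|^2\ud k\lesssim E''$, and \eqref{eq:basic} and its adjoint give
\begin{equation}\label{eq:pert}
\norm{a^*(g)\psi}+\norm{a(g)\psi}\lesssim\norm{(E'')^{1/2}\psi}
\le\mu^{-1/2}\norm{S\psi}.
\end{equation}
Thus $G_g$ maps $D(S)$ to $D(L)$ with norm $o(1)$. As above, it follows that
$\dom(w+g)\subset D(S)$, and therefore
\begin{equation}\label{eq:same}
\dom(w+g)=\dom(w).
\end{equation}

For general $v$, apply what we have proved to $v-v_1$, where
$v_1=v\one(|k|\le1)$. This form factor has the same $\kappa$ and the same $u$.
Restoring $v_1$ adds $B_1$ and a constant to the Hamiltonian. By \eqref{eq:pert}
and \eqref{eq:same} with $g=v_1$, and by the Kato--Rellich theorem, $H$ is
self-adjoint and bounded from below on $\dom(w)$. Finally, $m^{-1/2}u\in L^2$ by
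\eqref{eq:ubound} and \eqref{eq:vnu}. If $u\in L^2$, we may thus also take
$g=v_1-u$, and we get $\dom(v)=\dom(w)$.\qed

\subsection{Necessity in Theorem~\ref{thm}}\label{sec:nec}

If $H$ is self-adjoint on $\dom(v)$, then $u\in L^2$ by Proposition~\ref{prop}.
It therefore suffices to exclude the following situation: $\kappa\ge1$, and $H$
is self-adjoint on $\dom(f)$, where $f\in\{v,w\}$ and $f-w\in L^2$.

The operator $H_0+a^*(f)$ is closed on $\dom(f)$, as one sees by passing to
subsequences that converge almost everywhere. The closed graph theorem gives
\begin{equation}\label{eq:graph}
\norm{(H_0+a^*(f))\psi}\le C_0\big(\norm{H\psi}+\norm\psi\big),\qquad
\psi\in\dom(f).
\end{equation}
We will violate this inequality with dressed coherent states. Fix $\mu=1$ and a
small $\eps>0$. In this section $O$ and $o$ refer to $\Lambda\to\infty$ at fixed
$\eps$.

\medskip\emph{Step 1: classical states.} There are a sequence
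$\Lambda\to\infty$ and normalised functions $\eta$, depending on $\Lambda$, with
\begin{equation}\label{eq:seq}
\norm{\nabla\eta}^2<(1+\eps)\cP_\Lambda(\eta),\qquad
\Lambda^2+\varrho(\Lambda)=O(\cP_\Lambda(\eta)).
\end{equation}
Under (B$'$) this follows from \eqref{eq:trial}. Assume (B) and let $\eps'>0$.
Since $\kappa\ge1$, there is a sequence with
$\cP(\eta)-(1-\eps')\norm{\nabla\eta}^2\to\infty$. By \eqref{eq:hartree},
$\norm{\nabla\eta}\to\infty$. Plancherel's theorem and Sobolev's inequality give
\[
\cP(\eta)-\cP_\Lambda(\eta)\le C\Lambda^{-1}\norm\eta_4^4
\le C'\Lambda^{-1}\norm{\nabla\eta}^3 .
\]
With $\Lambda=C'\norm{\nabla\eta}/\eps'$ we get
$\cP_\Lambda(\eta)\ge(1-2\eps')\norm{\nabla\eta}^2$. As
$\varrho(\Lambda)=O(\Lambda^2)$, this yields \eqref{eq:seq} for small $\eps'$.

\medskip\emph{Step 2: coherent states.} Let
$z=-v_\Lambda n_\eta\,\omega^{-1}\one(\omega>t)\in L^2$ and
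$\cE_1=\int\omega|z|^2\ud k$. Choose $t>0$ so small that \eqref{eq:seq} holds
with $\cE_1$ in place of $\cP_\Lambda(\eta)$. On $L^2(\R^3)$ consider
\[
h_s=p^2+s^2\cE_1+2s\,\mathrm{Re}\int v(k)z(k)\mathrm e^{ikx}\ud k .
\]
We have $\langle\eta,h_1\eta\rangle=\norm{\nabla\eta}^2-\cE_1<\eps\cE_1$. The
quotient $(\inf\operatorname{spec}h_s)/(s^2\cE_1)$ is continuous in $s$ and tends
to one as $s\to\infty$. So it equals $\eps$ for some $s\ge1$. Put
$\cE=s^2\cE_1$, and choose a normalised $\eta'\in H^2(\R^3)$ with
$\norm{h_s\eta'}\le2\eps\cE$.

Let $\phi$ be the product of $\eta'$ and the normalised coherent state with
amplitude $sz$. Then $\langle\phi,\Omega\phi\rangle=\cE$. Conjugation with the
Weyl operator gives
\begin{equation}\label{eq:coh}
\norm{(H_0+B_\Lambda)\phi}
\le\norm{h_s\eta'}+s\norm{\omega z}_2+\norm{v_\Lambda}_2\le2\eps\cE+o(\cE),
\end{equation}
because $\norm{\omega z}_2\le\norm{v_\Lambda}_2\lesssim\Lambda^{3/2}$. Let
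$\Omega_\Lambda$ be the energy of the bosons with $|k|\le\Lambda$. We have the
standard bound
\begin{equation}\label{eq:B}
\norm{B_\Lambda\xi}\le2\varrho(\Lambda)^{1/2}\norm{\Omega_\Lambda^{1/2}\xi}
+\norm{v_\Lambda}_2\norm\xi .
\end{equation}
Together with \eqref{eq:coh} it shows that $\norm{L\phi}=O(\cE)$.

\medskip\emph{Step 3: dressing.} A tilde will mark the objects belonging to the
form factor $\tilde v=v-v_\Lambda$. Let $N$ be as in Lemma~\ref{lem:N}, so that
$N\phi=0$. Define
\[
f_j=\tilde w\one(|k|>2^j\Lambda),\qquad\psi_0=\phi,\qquad
\psi_{j+1}=G_{f_j}\psi_j,\qquad\psi=\sum_{j\ge0}\psi_j .
\]
By Lemma~\ref{lem:N},
$\norm{L^{1/4}\psi_{j+1}}\le C\sqrt{j+1}\,(2^j\Lambda)^{-(1-\delta)/4}\norm{\psi_j}$.
Hence
\begin{equation}\label{eq:tail}
\sum_{j\ge1}8^j\norm{L^{1/4}\psi_j}\lesssim\Lambda^{-(1-\delta)/4}.
\end{equation}
The $G_{f_j}$ commute with the energy and the number of the bosons with
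$|k|\le\Lambda$. The same estimate therefore gives
$\norm{\Omega_\Lambda^{1/2}(\psi-\phi)}=o(\cE^{1/2})$, and it shows that $\psi$
has a finite expected boson number.

We have $(1-G_{\tilde w})\psi=\phi+\chi'$ with
$L\chi'=\sum_ja^*(\tilde w-f_j)\psi_j$. Since
$\norm{\tilde w-f_j}_2\lesssim(2^j\Lambda)^{3/2}$, the bound \eqref{eq:tail}
gives $\norm{(N+1)L\chi'}\lesssim\Lambda^{3/2}$. So $\psi\in\dom(\tilde w)$. For
$|k|>2\Lambda$ we have $|w-\tilde w|\le C_\Lambda|k|^{-3}$ by \eqref{eq:u}. Hence
$f-\tilde w\in L^2$, and $\psi\in\dom(f)$.

By \eqref{eq:Hw} for $\tilde H$ and Lemma~\ref{lem:N},
\[
\norm{\tilde H\psi-H_0\phi}\lesssim\Lambda^{3/2}+\norm{L^{3/4}\phi}=o(\cE).
\]
Moreover $H=\tilde H+B_\Lambda+\int v_\Lambda^2/e\ud k$. The constant is
$O(\Lambda)$, and $\norm{B_\Lambda(\psi-\phi)}=o(\cE)$ by \eqref{eq:B}. With
\eqref{eq:coh} we arrive at
\[
\norm{H\psi}\le2\eps\cE+o(\cE).
\]

\emph{Step 4: contradiction.} The component of $(H_0+a^*(f))\psi$ with $N=0$ is
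$(H_0+a^*(v_\Lambda+g))\phi$, where $g=(f-v)\one(|k|\le\Lambda)$. By
\eqref{eq:ubound}, $|f-v|=o(v)$ at infinity, so
$\int|g|^2/\omega\ud k=o(\cE)$. Therefore
\begin{align*}
\norm{(H_0+a^*(f))\psi}&\ge\mathrm{Re}\,\langle\phi,(H_0+a^*(v_\Lambda+g))\phi\rangle\\
&=\tfrac12\langle\phi,H_0\phi\rangle
+\tfrac12\langle\phi,(H_0+B_\Lambda)\phi\rangle+o(\cE)
\ge(\tfrac12-\eps)\cE+o(\cE).
\end{align*}
Now \eqref{eq:graph} implies $\frac12-\eps\le2C_0\eps$, which is false for small
$\eps$. This completes the proof of Theorem~\ref{thm}.\qed

\subsection{Power Laws: Proof of Corollary~\ref{cor}}

The function $|v|^2/\omega\lesssim|k|^{D-1-\beta}$ is locally integrable, by
assumption if $(\beta,D)=(2,0)$ and automatically otherwise. For $D\le\beta$ we
have (B). By \eqref{eq:hartree} and the sentence following it, $\kappa=0$ in
case~(i). In case~(ii) we may replace $|v|^2/\omega$ by $g^2/|k|$. Both sides of
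\eqref{eq:hartree} scale in the same way under dilations, so $\kappa=g^2/g_c^2$.
In case~(iii), $\varrho(\Lambda)\gtrsim\Lambda^{2+D-\beta}$ for large $\Lambda$,
so (B$'$) holds and $\kappa=\infty$.

It remains to show that $u\in L^2$ if and only if $D<2/3$. By \eqref{eq:conv},
$|u(k)|^2\lesssim|k|^{3D-5}$, which is integrable at infinity for $D<2/3$. For
the converse let $\gamma=eu/v$. For $|k|>1$,
\[
\gamma(k)+\gamma(-k)=\int_{|q|>1}
\frac{8(k\cdot q)^2+2k\cdot q\,(\omega(k)-\omega(-k))}{e(q)\,e(k,q)\,e(-k,q)}
|v(q)|^2\ud q .
\]
The first term is nonnegative, and the region $|k|\le|q|\le2|k|$ contributes at
least $c'|k|^D$ to it. Since $|\omega(k)-\omega(-k)|\le\mathsf m$, the second term
is $O(|k|^{D-2})$ by scaling. Hence $|u(k)|^2+|u(-k)|^2\gtrsim|k|^{3D-5}$ for
large $k$, and $u\notin L^2$ for $D\ge2/3$.\qed

\section{Concluding Remarks}

Under the hypotheses of Theorem~\ref{thm} and Condition~\ref{cond}, the operator
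$H$ on $\dom(w)$ is the renormalised Hamiltonian. Indeed, the expression
\eqref{eq:H} with form factor $v_\Lambda$ is the cutoff operator
$H_\Lambda=H_0+B_\Lambda+\int|v_\Lambda|^2/e\ud k$. All bounds used in
Section~\ref{sec:sa} hold uniformly for the form factors $v_\Lambda$. The kernels
of $G_w$, $a(v)$, $T$ and of the pieces of $R$ in Lemma~\ref{lem:R} converge
pointwise as $\Lambda\to\infty$, and our majorants do not depend on $\Lambda$.
By dominated convergence these operators converge strongly. In view of
\eqref{eq:Hw} and \eqref{eq:pert}, every $\psi\in\dom(w)$ is thus a limit of
vectors $\psi_\Lambda\in D(H_\Lambda)$ with $H_\Lambda\psi_\Lambda\to H\psi$.
Hence $H_\Lambda\to H$ in the strong resolvent sense.

Two questions lie outside our results. At the endpoint $\alpha=0$, that is
$D=1$, the integral $I$ in \eqref{eq:T} no longer converges absolutely, and we
have not treated this case. For $\beta=2$ it is known to require a second,
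logarithmic counterterm \cite{L1,L2}, so the action \eqref{eq:H} itself has to
be changed. Secondly, for $\kappa\ge1$ we have shown that neither $\dom(v)$ nor
$\dom(w)$ is a domain of self-adjointness. We do not know whether $H$ is then
essentially self-adjoint on a natural subspace of $\dom(w)$.

\end{document}
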